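# A short elementary proof of Oliveira's mixing bound for the exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira proved that the symmetric exclusion process on any connected weighted graph with $n$ vertices has $\varepsilon$-mixing time $O(\tau\log(n/\varepsilon))$, where $\tau$ is the mixing time of one random walk. We give a self-contained proof of about two pages, with an explicit constant. It uses no chameleon process, no octopus inequality and no spectral theory.

## 1. Introduction

Let $G$ be a connected graph on a set $V$ of $n\ge2$ vertices, with arbitrary positive edge weights $w_{uv}=w_{vu}$. Put $w_{uv}=0$ for non-edges. The random walk on $G$ jumps from $u$ to $v$ at rate $w_{uv}$. In the exclusion process $\mathrm{EX}(k)$, $k$ indistinguishable particles move at these rates, and jumps to occupied vertices are suppressed. Both chains have symmetric rates and uniform stationary laws.

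The $\varepsilon$-mixing time $t_{\rm mix}(\varepsilon)$ of a chain is the first time at which, from every initial state, its law is within total variation distance $\varepsilon$ of the stationary law. Let $\tau$ be the $\frac14$-mixing time of the random walk.

**Theorem.** *For every such $G$, every $1\le k\le n-1$ and every $\varepsilon\in(0,1)$,*
$$t_{\rm mix}^{\mathrm{EX}(k)}(\varepsilon)\le 1344\,\tau\,\ln(n/\varepsilon).$$

With an unspecified universal constant, this is the main theorem of Oliveira [10].

### Previous work

There are two known approaches to bounds of this kind.

*The chameleon process.* Morris [9] invented this process to treat discrete tori, and Oliveira's 43-page paper [10] adapts it to all graphs. Oliveira first treats two particles, by splitting graphs into two classes according to how fast independent walks meet. He then passes to $k$ particles through a four-colour process with alternating phases, an analysis of its recolouring times, and a conditioned martingale. Connor and Pymar [4] extended the method to hypergraphs. Hermon and Pymar [6] used it to obtain $O(\gamma^{-1}\log n\log\log n)$ on regular graphs, where $\gamma$ is the spectral gap of the walk.

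*The octopus inequality.* This operator inequality is the main step in the proof of Aldous's spectral gap conjecture by Caputo, Liggett and Richthammer [3]. Alon and Kozma [2] used it to compare $G$ with the complete graph, losing extra factors for general weights. Hermon, Kozma and Salez [5, Proposition 3] derived from it a comparison between $G$ and its heat-kernel graph that has no such factors. Combined with Fourier analysis on $k$-subsets, their comparison gives the shortest earlier route to the Theorem that I know. Building on it, Alon [1, Theorem 1.10] proved
$$t_{\rm mix}^{\mathrm{EX}(k)}(1/4)=O(\gamma^{-1}\log n).$$
This is the strongest general bound I know, since $\gamma^{-1}=O(\tau)$. These arguments take the octopus inequality as given, and also need the decomposition of the state space under the symmetric group.

### What is new

The contribution is a simpler proof of Oliveira's theorem; it does not recover Alon's sharper bound. Beyond basic facts about Markov chains and conditional expectation, everything used is proved below. There are two new arguments.

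1. **Two particles (Lemma 2).** After a rescaling, the law of two exclusion particles is itself an admissible test function in Liggett's comparison inequality. Applying that inequality twice gives a pointwise lower bound on the two-particle kernel, for all graphs at once.
2. **Many particles (Lemma 3).** At each vertex, the last coin tossed there destroys a definite amount of variance. Summing over vertices gives an $\ell^2$ contraction, which replaces the whole chameleon construction.

Several ideas are borrowed. Lemma 1 and its proof are Liggett's [8, Chapter VIII, Proposition 1.7]. Studying one particle conditionally on the others is the strategy of [9, 10]. Controlling that conditional law in $\ell^2$ is how Hoang, Morris and Rogaway [7] analysed the swap-or-not shuffle; see also [6]. The construction with fair coins, and the device of reversing one coin, appear in [10].

## 2. Setup

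Place a card on each vertex, and name each card after its initial position. Each edge $uv$ rings at the times of an independent Poisson process of rate $2w_{uv}$. At each ring, an independent fair coin decides whether the two cards on that edge are swapped. Let $\sigma_t(a)$ be the position of card $a$ at time $t$.

Then $\sigma_t(a)$ is the random walk started at $a$, and $\sigma_t(A)$ is the exclusion process started at $A\subseteq V$. Write $p_t$ and $q_t$ for the transition matrices of the walk and of $\mathrm{EX}(2)$. Both are symmetric. For $f:V\to\mathbb R$, write $\|f\|^2=\sum_x f(x)^2$.

We need two standard facts about the walk. By the definition of $\tau$, walks started at any $u$ and $v$ can be coupled to agree at time $\tau$ with probability at least $\frac12$. With three attempts, they agree at time $3\tau$ with probability at least $\frac78$. By symmetry and Cauchy–Schwarz,
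$$p_{6\tau}(u,v)=\sum_z p_{3\tau}(u,z)\,p_{3\tau}(v,z)\ge\frac1n\Big(\sum_z\min\{p_{3\tau}(u,z),p_{3\tau}(v,z)\}\Big)^2\ge\frac{3}{4n}.\tag{1}$$
Also, the walk leaves $x$ at rate $w_x=\sum_y w_{xy}$, so
$$e^{-w_x\tau}\le p_\tau(x,x)\le\frac1n+\frac14\le\frac34.\tag{2}$$

## 3. Two particles

Say that $\phi:V^2\to\mathbb R$ has *negative type* if $\sum_{u,v}h(u)h(v)\phi(u,v)\le0$ whenever $\sum_u h(u)=0$.

**Lemma 1 (Liggett).** *If $\phi$ has negative type, $x\ne y$ and $t\ge0$, then*
$$\mathbb E\,\phi(\sigma_t(x),\sigma_t(y))\ \ge\ \phi_t(x,y):=\sum_{u,v}p_t(x,u)\,p_t(y,v)\,\phi(u,v).$$

*Proof.* Let $L$ be the generator of the positions of two cards, and $L_0$ that of two independent walks, so that $\partial_s\phi_s=L_0\phi_s$. At a state $(u,v)$ with $u\neq v$, the two generators differ only in the jumps along $uv$:
$$(L-L_0)\phi_s(u,v)=w_{uv}\big[\phi_s(u,v)+\phi_s(v,u)-\phi_s(u,u)-\phi_s(v,v)\big].$$
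The bracket equals $-\sum_{a,b}h(a)h(b)\phi(a,b)$ for $h=p_s(u,\cdot)-p_s(v,\cdot)$, so it is nonnegative. Hence
$$\frac{d}{ds}\,\mathbb E\,\phi_{t-s}(\sigma_s(x),\sigma_s(y))=\mathbb E\big[(L-L_0)\phi_{t-s}(\sigma_s(x),\sigma_s(y))\big]\ge0 .$$
Now compare $s=0$ with $s=t$. ∎

**Lemma 2.** *For $t\ge12\tau$, every entry of $q_t$ is at least $1/(2n^2)$.*

*Proof.* Each row of $q_t$ is an average of rows of $q_{12\tau}$, so we may take $t=2s$ with $s=6\tau$. Fix $x\ne y$, and let $X=\sigma_s(x)$ and $Y=\sigma_s(y)$. Define
$$r(u)=\frac{3}{2n\,\big(p_s(x,u)+p_s(y,u)\big)},\qquad \phi(u,v)=r(u)\,r(v)\,\mathbb P\big(\{X,Y\}=\{u,v\}\big).$$
Note that $\phi(u,u)=0$, and that $0<r\le1$ by (1). The weight $r$ is chosen so that, for every $h:V\to\mathbb R$,
$$\mathbb E\,(rh)(X)+\mathbb E\,(rh)(Y)=\frac{3}{2n}\sum_u h(u).\tag{3}$$

First, $\phi$ has negative type. Indeed, let $\sum_u h(u)=0$ and put $g=rh$. The function $(u,v)\mapsto-g(u)g(v)$ has negative type, so Lemma 1 gives
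$$\sum_{u,v}h(u)h(v)\phi(u,v)=2\,\mathbb E[g(X)g(Y)]\le2\,\mathbb E g(X)\,\mathbb E g(Y).$$
The right side is at most $0$, because $\mathbb Eg(Y)=-\mathbb Eg(X)$ by (3).

Second, the inequality $(1-r(X))(1-r(Y))\ge0$ and (3) with $h=1$ give
$$\sum_{u,v}\phi(u,v)=2\,\mathbb E[r(X)r(Y)]\ge2\big(\mathbb E r(X)+\mathbb E r(Y)-1\big)=1.$$

Finally, let $a\ne b$. Since $q_s$ is symmetric, $q_s(\{u,v\},\{x,y\})\ge\phi(u,v)\ge0$ for $u\neq v$. The Markov property, Lemma 1 applied to $\phi$, and (1) yield
$$q_{2s}(\{a,b\},\{x,y\})\ \ge\ \mathbb E\,\phi(\sigma_s(a),\sigma_s(b))\ \ge\ \sum_{u,v}p_s(a,u)\,p_s(b,v)\,\phi(u,v)\ \ge\ \frac{9}{16n^2}.\qquad∎$$

## 4. The last coin

Write a number $f(a)$ on each card $a$. An observer who sees only where the cards of a set $B$ end up tries to guess the number lying at each vertex. The next lemma says that the best guess decays exponentially. Put $T=14\tau$.

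**Lemma 3.** *Let $B\subseteq V$ and $m=n-|B|$. Let $f:V\to\mathbb R$ vanish on $B$ and have sum zero. Define*
$$f_t(x)=\mathbb E\big[f(\sigma_t^{-1}(x))\,\big|\,\sigma_t(B)\big].$$
*Then, for every integer $j\ge0$,*
$$\mathbb E\|f_{jT}\|^2\le\Big(1-\frac{m}{16n}\Big)^j\|f\|^2 .$$

*Proof.* **The case $j=1$.** Let $Z_x=f(\sigma_T^{-1}(x))$ be the number lying at $x$ at time $T$. Since $\sum_xZ_x^2=\|f\|^2$ and $f_T(x)$ is a conditional expectation of $Z_x$,
$$\|f\|^2-\mathbb E\|f_T\|^2=\sum_x\mathbb E\big(Z_x-f_T(x)\big)^2.\tag{4}$$

Fix $x$. For distinct cards $a,b\notin B$, let $E_{ab}$ be the event that some edge at $x$ rings during $[0,T]$ and that, at the last such ring, the two cards on the ringing edge are $a$ and $b$, in either order. Different unordered pairs $\{a,b\}$ give disjoint events.

Decompose according to the time $t$ and the edge $xy$ of that last ring. Since the clocks are independent on disjoint time intervals, Lemma 2 and (2) give
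$$\mathbb P(E_{ab})=\int_0^T\sum_{y\neq x} q_t(\{a,b\},\{x,y\})\;2w_{xy}\,e^{-2w_x(T-t)}\,dt\ \ge\ \frac{1-e^{-4w_x\tau}}{2n^2}\ \ge\ \frac1{4n^2}.$$
For the first inequality we kept only $t\in[12\tau,14\tau]$.

Now reverse the coin of the last ring at $x$. This operation preserves the probability measure, because the clocks alone determine which coin is reversed. It also preserves $E_{ab}$. On $E_{ab}$, it exchanges the final positions of $a$ and $b$, one of which is $x$, and affects no other card. So it switches $Z_x$ between $f(a)$ and $f(b)$, while leaving $\sigma_T(B)$, and hence $f_T(x)$, unchanged. Therefore
$$\mathbb E\big[(Z_x-f_T(x))^2\,\mathbf 1_{E_{ab}}\big]=\mathbb E\Big[\frac{(f(a)-f_T(x))^2+(f(b)-f_T(x))^2}{2}\,\mathbf 1_{E_{ab}}\Big]\ge\frac{(f(a)-f(b))^2}{4}\cdot\frac1{4n^2}.$$

The assumptions on $f$ give $\sum_{\{a,b\}\subseteq V\setminus B}(f(a)-f(b))^2=m\|f\|^2$. Summing over these pairs and over the $n$ vertices $x$ shows that (4) is at least $\frac{m}{16n}\|f\|^2$, as required.

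**Iteration.** Write $\sigma_{t+T}=\rho\circ\sigma_t$, where $\rho$ is independent of $\sigma_t$ and has the law of $\sigma_T$. Let $B'=\sigma_t(B)$. The function $f_t$ is determined by $B'$, vanishes on $B'$, and has sum zero. Put
$$g(x)=\mathbb E\big[f_t(\rho^{-1}(x))\,\big|\,B',\rho(B')\big].$$
The case $j=1$, applied conditionally on $B'$, gives $\mathbb E\|g\|^2\le(1-\frac m{16n})\,\mathbb E\|f_t\|^2$.

By independence, $f_t(\rho^{-1}(x))=\mathbb E[f(\sigma_{t+T}^{-1}(x))\mid B',\rho]$. Since $\rho(B')=\sigma_{t+T}(B)$, the tower property gives $f_{t+T}(x)=\mathbb E[g(x)\mid\rho(B')]$. Thus $\mathbb E\|f_{t+T}\|^2\le\mathbb E\|g\|^2$ by Jensen's inequality, and the lemma follows by induction. ∎

## 5. Proof of the Theorem

Exchanging particles and holes, we may assume that $k\le n/2$. Let $t=jT$. Take a set $B$ of size $k-1$ and distinct $a,b\notin B$, and apply Lemma 3 to $f=\mathbf 1_a-\mathbf 1_b$. Here $m\ge n/2$, $\|f\|^2=2$, and
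$$f_t(x)=\mathbb P\big(\sigma_t(a)=x\mid\sigma_t(B)\big)-\mathbb P\big(\sigma_t(b)=x\mid\sigma_t(B)\big).$$
So the total variation distance between the laws of $(\sigma_t(B),\sigma_t(a))$ and $(\sigma_t(B),\sigma_t(b))$ is
$$\frac12\,\mathbb E\sum_x|f_t(x)|\ \le\ \frac12\sqrt{n\,\mathbb E\|f_t\|^2}\ \le\ \sqrt{n/2}\;e^{-jm/(32n)}.\tag{5}$$
In particular, the laws of $\sigma_t(B\cup\{a\})$ and $\sigma_t(B\cup\{b\})$ are within $\sqrt{n/2}\,e^{-j/64}$ of each other.

Any $k$-set $A$ can be turned into any other $k$-set $A'$ by at most $k\le n/2$ replacements of one element. Hence the laws of $\sigma_t(A)$ and $\sigma_t(A')$ are within $(n/2)^{3/2}e^{-j/64}$ of each other. Averaging over $A'$ gives the same bound for the distance between the law of $\sigma_t(A)$ and the uniform law.

Take $j=\lfloor96\ln(n/\varepsilon)\rfloor$. The bound is then at most $2^{-3/2}e^{1/64}\varepsilon^{3/2}\le\varepsilon$, and $t=14\tau j\le1344\,\tau\ln(n/\varepsilon)$. ∎

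## 6. Labelled particles

Oliveira also proves his bound for the process $\mathrm{IP}(k)$ of $k\le n/2$ labelled particles, and remarks that it extends to $k\le\alpha n$ for fixed $\alpha<1$. The same proof gives this too.

**Corollary.** *For $1\le k\le n-1$ and $\varepsilon\in(0,1)$,*
$$t_{\rm mix}^{\mathrm{IP}(k)}(\varepsilon)\le1344\,\frac{n}{n-k+1}\,\tau\ln(n/\varepsilon).$$

*Proof.* Lemma 3 and (5) hold with the same proofs when $B$ and $\sigma_t(B)$ are ordered tuples, because reversing the coin on $E_{ab}$ affects no card of $B$. So (5), with $m=n-k+1$, bounds the distance between two copies of $\mathrm{IP}(k)$ whose initial states differ in one coordinate.

Any two $k$-tuples of distinct vertices are joined by at most $2k$ such changes. Indeed, correct the coordinates one at a time, first moving any coordinate that occupies the target to an unused vertex. The distance to stationarity at time $jT$ is therefore at most $\sqrt2\,n^{3/2}e^{-jm/(32n)}$. For $j=\lfloor96\frac nm\ln(n/\varepsilon)\rfloor$, this is at most $\sqrt2\,e^{1/32}n^{-3/2}\varepsilon^3\le\varepsilon$. ∎
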